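# Resolution Over Linear Equations: Tree-like Size and Space Without Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gryaznov, Ovcharov and Riazanov (ACM Trans. Comput. Theory'24) proved that an $m$-extensible formula requires tree-like size $2^m$ and space $m$ in the proof system $\mathrm{Res}(\oplus)$. They showed that the pigeonhole, ordering, and dense linear ordering principles are extensible, and they bounded width in terms of space.

We give short, self-contained proofs of all these results. The three general bounds follow from one lemma that uses only the soundness of the inference rules. The three principles are handled by one dimension count, applied to explicit affine spaces of assignments. No parameter gets worse, and the size bound for the dense linear ordering principle improves from $2^{\lfloor (n-3)/3\rfloor}$ to $2^{\lceil n/2\rceil-1}$.

## 1 Introduction

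Resolution refutes a CNF formula by deriving the empty clause from it. The cost of a refutation is usually measured by its *size* (the number of clauses), its *space* (the number of clauses stored at once), or its *width* (the length of its longest clause). Two games are standard tools for studying these measures. The Prover–Delayer game of Pudlák and Impagliazzo [12] bounds the size of tree-like refutations. The Spoiler–Duplicator game was used by Atserias and Dalmau [2] to show that large width forces large space.

**Resolution over linear equations.** The system $\mathrm{Res}(\oplus)$ of Itsykson and Sokolov [9] allows linear equations over $\mathbb F_2$ as literals. They adapted the Prover–Delayer game to it and proved a tree-like lower bound for the pigeonhole principle, which Part and Tzameret [11] extended to other fields. Another route to lower bounds goes through Polynomial Calculus [7, 11], and recent preprints of Braun [3] and Pang [10] take that route to dag-like refutations. This paper concerns the exact combinatorial bounds for tree-like size and space.

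**$m$-extensible formulas and ordering principles.** Gryaznov, Ovcharov and Riazanov [8] isolated the property behind the pigeonhole bound and called it *$m$-extensibility*. Their main theorem [8, Theorem 3.1] says that it forces tree-like size $2^m$. The proof analyses a Delayer strategy and then invokes the correspondence between strategies and refutations from [9]. The space bound [8, Theorem 3.2] has a separate proof. We observe that the key step of the space proof also yields the size bound, so the game can be dropped.

The longest part of the argument in [8] is the verification of extensibility. For the ordering principle, it is an induction that selects an extremal variable, eliminates it from the system, and merges two elements of the order. For the dense linear ordering principle, a second such induction treats a special case, to which the general case is then reduced. We leave the system untouched. Instead, we describe a list of modifications of a solution that can be combined freely. When there are more modifications than equations, some nonempty combination preserves every equation.

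**Space and width.** The width–space relation [8, Theorem 4.7] is proved by simulating semantic weakening with three syntactic rules and following a Duplicator strategy through each rule. We use a semantic invariant, which every inference preserves automatically. For ordinary resolution, a different proof without games was given by Filmus et al. [6].

### 1.1 Our contribution

1. We prove the tree-like size and space bounds for extensible formulas together (Theorem 3.1). The whole proof consists of Lemma 2.1 and one further paragraph.

2. We prove the extensibility of the three principles from a single criterion (Lemma 3.2), without induction or variable elimination. The parameters are as follows.

   | Principle | Stated in [8] | This paper |
   |---|---|---|
   | Pigeonhole, $n$ holes | $n-1$ | $n$ |
   | Ordering | $n-2$ | $n-1$ |
   | Dense linear ordering | $\lfloor (n-3)/3\rfloor$ | $\lceil n/2\rceil-1$ |

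   The gain in the first two rows is only bookkeeping. The last parameter appears to be new, and it is optimal for odd $n$.

3. We derive $\mathrm{Space}(\phi)\ge \mathrm{Width}(\phi)-r+1$ for linear $r$-CNF formulas from the same Lemma 2.1 (Theorem 4.2). The bound in [8] is $\mathrm{Width}(\phi)-r-1$.

The proofs use no outside results beyond elementary linear algebra.

## 2 Preliminaries

### 2.1 Resolution over linear equations

All equations are over $\mathbb F_2$, and assignments are vectors over $\mathbb F_2$. A *linear clause* is a finite set of linear equations, called its literals, read as a disjunction. The empty clause is written $\square$. A *linear CNF formula* $\phi$ is a finite set of linear clauses, read as a conjunction. We write $X\vDash Y$ if all assignments satisfying $X$ satisfy $Y$. Since $f\ne a$ means $f=a+1$, the negation of a linear clause is a linear system with the same number of equations, and conversely.

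The rules of $\mathrm{Res}(\oplus)$ are:

1. **Resolution:** from $A\lor(f=0)$ and $B\lor(f=1)$ infer $A\lor B$.
2. **Weakening:** from $C$ infer any $D$ such that $C\vDash D$.

Both rules are sound and have at most two premises. A *refutation* of $\phi$ derives $\square$ from the clauses of $\phi$. A derivation is *tree-like* if each occurrence of a clause is used as a premise at most once. Its size is at least its number of leaves, and it is the number of leaves that we bound.

### 2.2 Space complexity

A *configuration* is a finite set of linear clauses, read as a conjunction. To measure space, one presents a refutation as a sequence of configurations that starts with $\varnothing$ and ends with a configuration containing $\square$. Each step *downloads* a clause of $\phi$, *erases* a clause, or adds a clause *inferred* from those present. The space of the refutation is the largest cardinality of a configuration in it. The least space of a refutation of $\phi$ is $\mathrm{Space}(\phi)$.

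### 2.3 Good configurations

The next lemma takes the place of both games. Its ideas come from work on resolution. Treating the larger subtree first is the method by which Esteban and Torán [5] bound space by the logarithm of tree-like size. The hypothesis is a semantic relative of the dynamical satisfiability of Esteban, Galesi and Messner [4].

**Lemma 2.1.** *Let $\phi$ be a linear CNF formula and $m\ge0$ an integer. Suppose that some configurations are declared good, in such a way that:*

- **(G1)** *$\varnothing$ is good and $\{\square\}$ is not;*
- **(G2)** *if $S$ is good and $S\vDash S'$, then $S'$ is good;*
- **(G3)** *if $S$ is good, $|S|<m$, and $C\in\phi$, then $S\cup\{C\}$ is good.*

*Then every tree-like refutation of $\phi$ has at least $2^m$ leaves, and every refutation of $\phi$ has space at least $m+1$.*

*Proof.* We prove the following claim by induction on the derivation.

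> If $D$ has a tree-like derivation with $\ell$ leaves, $S$ is good, and $\ell\cdot2^{|S|}<2^m$, then $S\cup\{D\}$ is good.

For a leaf this is (G3). For a weakening step it follows from the induction hypothesis and (G2). Suppose that $D$ has two premises $D_1,D_2$, numbered so that the derivation of $D_2$ has at most $\ell/2$ leaves. The induction hypothesis shows first that $S\cup\{D_1\}$ is good. Since $(\ell/2)\cdot2^{|S|+1}<2^m$, it then shows that $S\cup\{D_1,D_2\}$ is good. By (G2), so is $S\cup\{D\}$.

Taking $S=\varnothing$ and $D=\square$, we see from (G1) that a tree-like refutation has at least $2^m$ leaves.

In a refutation of space at most $m$, a new clause is downloaded only into a configuration with fewer than $m$ clauses. So (G3) covers these steps and (G2) covers all the others, and every configuration is good. The last one implies $\{\square\}$, which contradicts (G1) and (G2). ∎

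## 3 $m$-extensible formulas

Let $\phi$ be an unsatisfiable linear CNF formula and let $F\subseteq\phi$ be satisfiable. Call an assignment *proper* if it satisfies $F$. Following [8], $\phi$ is *$m$-extensible with respect to $F$* if the following holds for each $C\in\phi\setminus F$: whenever a system of fewer than $m$ linear equations has a proper solution, it has a proper solution satisfying $C$.

The satisfiability of $F$ is assumed tacitly in [8]. It cannot be omitted, since $F=\phi$ would meet the condition vacuously for every $m$.

**Theorem 3.1** (cf. [8, Theorems 3.1 and 3.2])**.** *If $\phi$ is $m$-extensible with respect to $F$, then every tree-like $\mathrm{Res}(\oplus)$ refutation of $\phi$ has size at least $2^m$, and $\mathrm{Space}(\phi)\ge m+1$.*

*Proof.* Declare a configuration good if some proper assignment satisfies it. Then (G1) and (G2) are immediate, as is (G3) for $C\in F$. Let $C\in\phi\setminus F$, let $|S|<m$, and let $\sigma$ be a proper assignment satisfying $S$. From each clause of $S$ pick one literal that is true under $\sigma$. These literals form a system of fewer than $m$ equations with a proper solution. By extensibility, some proper solution of it satisfies $C$, and hence satisfies $S\cup\{C\}$. Thus (G3) holds and Lemma 2.1 applies. ∎

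Picking one true literal per clause is the classical step in space lower bounds [1, 5], and it is used for that purpose in [8].

### 3.1 Applications

All three applications use the criterion below. The *weight* of an assignment is its number of ones. Solutions of least weight also appear in [8], both in the pigeonhole argument credited there to Garlík and in the treatment of dense orders.

**Lemma 3.2.** *Suppose that for every $C\in\phi\setminus F$ and every proper $\sigma$ falsifying $C$ there is a list of at least $m$ vectors $u_k$ with the following property. For every nonempty set $K$ of indices, the assignment*
$$\sigma_K=\sigma+\sum_{k\in K}u_k$$
*is proper, and it satisfies $C$ or has smaller weight than $\sigma$. Then $\phi$ is $m$-extensible with respect to $F$.*

*Proof.* Let $Av=b$ have fewer than $m$ equations, and let $\sigma$ be a proper solution of least weight. If $\sigma$ satisfies $C$, we are done. Otherwise take the list for $C$ and $\sigma$. The vectors $Au_k$ have fewer than $m$ coordinates, so they are linearly dependent: $\sum_{k\in K}Au_k=0$ for some nonempty $K$. Then $\sigma_K$ is a proper solution. Its weight cannot be smaller than that of $\sigma$, so it satisfies $C$. ∎

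We describe a vector by naming the variables it *flips*, that is, its nonzero coordinates. Weight plays a role only in the third application.

#### 3.1.1 Pigeonhole principle

For $M>n$, the formula $\mathrm{PHP}^M_n$ has a variable $p_{ij}$ for each pigeon $i\in[M]$ and hole $j\in[n]$. Its clauses are:

1. the pigeon axioms $P_i=\bigvee_j p_{ij}$;
2. the hole axioms $\neg p_{ij}\lor\neg p_{i'j}$ for $i\ne i'$, which form the set $\mathrm{HOLES}^M_n$.

**Lemma 3.3.** *$\mathrm{PHP}^M_n$ is $n$-extensible with respect to $\mathrm{HOLES}^M_n$.*

*Proof.* Let $\sigma$ be proper and falsify $P_i$, so pigeon $i$ is in no hole. For each hole $j$, let $u_j$ flip $p_{ij}$, and also $p_{i'j}$ if some pigeon $i'$ occupies $j$. In $\sigma_K$, pigeon $i$ is the only occupant of each hole in $K$, and the other holes are unchanged. So $\sigma_K$ is proper, and it satisfies $P_i$ when $K\neq\varnothing$. Apply Lemma 3.2. ∎

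**Theorem 3.4.** *In $\mathrm{Res}(\oplus)$, $\mathrm{PHP}^M_n$ requires tree-like size at least $2^n$ and space at least $n+1$.*

*Proof.* Combine Lemma 3.3 with Theorem 3.1. ∎

The space bound is tight up to an additive constant, by the usual exhaustive search. For an injection $\rho\colon[k]\to[n]$, derive $N_\rho=\bigvee_{i\le k}\neg p_{i\rho(i)}$ by resolving away the literals $p_{k+1,j}$ of $P_{k+1}$ one at a time. Use a hole axiom if $j$ is in the image of $\rho$, and otherwise use the recursively derived clause $N_\rho\lor\neg p_{k+1,j}$. At most $n$ suspended calls store one clause each, and the active call stores at most three. For $k=0$ this is a refutation of space at most $n+3$.

#### 3.1.2 Ordering principle

The formula $\mathrm{Ordering}_n$, for $n\ge2$, has variables $x_{ij}$ for distinct $i,j\in[n]$, with the meaning $i\prec j$. Its clauses, for distinct indices, are:

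1. the order axioms $\neg x_{ij}\lor\neg x_{ji}$, $\;x_{ij}\lor x_{ji}$, and $\neg x_{ij}\lor\neg x_{jk}\lor x_{ik}$, which form the set $\mathrm{ORDER}_n$;
2. the non-minimality axioms $\mathit{NM}_i=\bigvee_{j\ne i}x_{ji}$.

The proper assignments are exactly the linear orders on $[n]$. To *reverse* a pair $a,b$ is to flip both $x_{ab}$ and $x_{ba}$. For $X\subseteq[n]$, we write $X^{\uparrow}$ and $X^{\downarrow}$ for $X$ listed in increasing and in decreasing numerical order.

**Lemma 3.5.** *$\mathrm{Ordering}_n$ is $(n-1)$-extensible with respect to $\mathrm{ORDER}_n$.*

*Proof.* Let $\sigma$ be proper. After renaming the elements, it is the order $1\prec\dots\prec n$, and the only clause it falsifies is $\mathit{NM}_1$. For $k=2,\dots,n$, let $u_k$ reverse all pairs $a,k$ with $a<k$. In $\sigma_K$, a pair $a<b$ is reversed exactly when $b\in K$. Hence $\sigma_K$ is the linear order
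$$K^{\downarrow},\ ([n]\setminus K)^{\uparrow}.$$
If $K\neq\varnothing$, its minimum is not $1$, so it satisfies $\mathit{NM}_1$. Apply Lemma 3.2. ∎

**Theorem 3.6.** *In $\mathrm{Res}(\oplus)$, $\mathrm{Ordering}_n$ requires tree-like size at least $2^{n-1}$ and space at least $n$.*

*Proof.* Combine Lemma 3.5 with Theorem 3.1. ∎

#### 3.1.3 Dense Linear Ordering principle

The formula $\mathrm{DLO}_n$, for $n\ge3$, has the variables $x_{ij}$ and, for distinct $i,k,j$, a *witness* variable $z_{ikj}$ that certifies $i\prec k\prec j$. Its clauses are:

1. the order axioms $\mathrm{ORDER}_n$;
2. the witness axioms $\neg z_{ikj}\lor x_{ik}$ and $\neg z_{ikj}\lor x_{kj}$;
3. the density axioms $D_{ij}=\neg x_{ij}\lor\bigvee_{k\ne i,j}z_{ikj}$.

The first two groups form the set $\mathrm{WORDER}_n$. A proper assignment is thus a linear order in which every witness set to $1$ is correct.

**Lemma 3.7.** *$\mathrm{DLO}_n$ is $(\lceil n/2\rceil-1)$-extensible with respect to $\mathrm{WORDER}_n$.*

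*Proof.* Let $\sigma$ be proper and falsify $D_{st}$. After renaming, its order is $1\prec\dots\prec n$. Then $s<t$ and $\sigma(z_{skt})=0$ for all $k$.

We use the construction of Lemma 3.5 on both sides of the interval from $s$ to $t$. Say that a pair $a<b$ is *owned* by $a$ if $b\le s$, and by $b$ if $a\ge t$. Each pair has at most one owner. For $k\notin\{s,t\}$, let $u_k$ flip $z_{skt}$ and reverse all pairs owned by $k$. Put $L=\{1,\dots,s-1\}$ and $R=\{t+1,\dots,n\}$. For any $J\subseteq[n]\setminus\{s,t\}$, adding $\sum_{k\in J}u_k$ to $\sigma$ produces the linear order
$$
\underbrace{(L\setminus J)^{\uparrow},\ s,\ (L\cap J)^{\downarrow}}_{\text{elements }\le s},\quad s+1,\dots,t-1,\quad \underbrace{(R\cap J)^{\downarrow},\ t,\ (R\setminus J)^{\uparrow}}_{\text{elements }\ge t}. \tag{1}
$$
Indeed, (1) reverses a pair $a<b\le s$ exactly when $a\in J$, reverses a pair $t\le a<b$ exactly when $b\in J$, and reverses no other pair. In (1), every element of $J$ lies between $s$ and $t$.

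Let $w$ be the number of witnesses that $\sigma$ sets to $1$. The correctness of such a witness $z_{abc}$ depends on the two pairs $a<b$ and $b<c$. Call $k\notin\{s,t\}$ *free* if it owns none of these at most $2w$ pairs. The number $q$ of free elements satisfies $q+2w\ge n-2$.

Our list consists of the $q$ vectors $u_k$ with $k$ free, and the $w$ unit vectors that each switch off one of the true witnesses. Its length is $q+w\ge(n-2)/2$, and hence at least $\lceil n/2\rceil-1$.

Add a nonempty selection from the list to $\sigma$, and let $J$ be the set of those $k$ for which $u_k$ is selected. The resulting order is (1). The new witnesses $z_{skt}$, $k\in J$, are correct in it. The surviving old witnesses are also correct, because none of their pairs was reversed. So the result is proper. If $J\ne\varnothing$, it satisfies $D_{st}$. If $J=\varnothing$, we only switched witnesses off, so the weight decreased. Apply Lemma 3.2. ∎

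**Theorem 3.8.** *In $\mathrm{Res}(\oplus)$, $\mathrm{DLO}_n$ requires tree-like size at least $2^{\lceil n/2\rceil-1}$ and space at least $\lceil n/2\rceil$.*

*Proof.* Combine Lemma 3.7 with Theorem 3.1. ∎

The parameter in Lemma 3.7 is optimal for odd $n$, and within one of optimal for even $n$. To see this, take the equations $z_{123}=1,\ z_{345}=1,\dots$, together with $x_{n-1,n}=1$ if $n$ is even. These $\lfloor n/2\rfloor$ equations have a proper solution. Every proper solution has the order $1\prec\dots\prec n$ and therefore falsifies $D_{12}$.

## 4 Width and Space

The *width* of a derivation is the largest number of literals in one of its clauses, and $\mathrm{Width}(\phi)$ is the least width of a refutation of $\phi$. In a linear $r$-CNF formula, every clause has at most $r$ literals.

A linear system can imply a clause without implying any of its literals. For example, $x+y=1$ implies $(x=1)\lor(y=1)$. One equation per clause is nevertheless enough, provided that we do not require it to be a literal of the clause. This observation removes the need for syntactic rules.

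**Lemma 4.1.** *If a linear system $\Phi$ implies a configuration $S$, then $\Phi\vDash\Psi\vDash S$ for some system $\Psi$ of at most $|S|$ equations.*

*Proof.* Let $C\in S$. The linear system $\Phi\land\neg C$ is inconsistent, so some of its equations sum to $0=1$. Let $e_C$ be the sum of those that come from $\Phi$. Then $\Phi\vDash e_C$. Also, $e_C\land\neg C$ is inconsistent, so $e_C\vDash C$. Take $\Psi=\bigwedge_{C\in S}e_C$. ∎

The live systems in the next proof, and their extension property, come from the argument of Atserias and Dalmau [2] as adapted in [8].

**Theorem 4.2** (cf. [8, Theorem 4.7])**.** *Every unsatisfiable linear $r$-CNF formula $\phi$ satisfies $\mathrm{Space}(\phi)\ge\mathrm{Width}(\phi)-r+1$.*

*Proof.* Put $W=\mathrm{Width}(\phi)$ and $m=W-r$. Since space is at least $1$, we may assume $m\ge1$. Call a clause *narrow* if it has a derivation from $\phi$ of width less than $W$. The clauses of $\phi$ are narrow. No unsatisfiable clause is narrow, since it could be weakened to $\square$.

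Call a linear system *live* if each narrow clause is satisfied by some solution of the system. The empty system is live, live systems are consistent, and any system implied by a live system is live. Moreover:

> (∗) If $\Phi$ is live and has at most $W-2$ equations, then for every linear form $f$, at least one of $\Phi\land(f=0)$ and $\Phi\land(f=1)$ is live.

Otherwise both $\neg\Phi\lor(f=1)$ and $\neg\Phi\lor(f=0)$ are weakenings of narrow clauses. They have fewer than $W$ literals, so they are narrow, and so is their resolvent $\neg\Phi$. But no solution of $\Phi$ satisfies $\neg\Phi$. This proves (∗).

Declare a configuration good if some live system implies it. Then (G1) and (G2) hold. For (G3), let $S$ be good with $|S|<m$, and let $C\in\phi$. By Lemma 4.1, $S$ is implied by a live system of at most $m-1=W-r-1$ equations. Applying (∗) at most $r$ times, extend it to a live system that fixes the value of every linear form in $C$. The truth value of $C$ is the same on all solutions of this system, and it is true on one of them because $C$ is narrow. So the system implies $S\cup\{C\}$, which proves (G3). Lemma 2.1 now gives $\mathrm{Space}(\phi)\ge m+1$. ∎

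The other conclusion of Lemma 2.1 shows, with no further work, that tree-like refutations of $\phi$ have size at least $2^{\mathrm{Width}(\phi)-r}$. Size–width relations of this kind are known [7, 11]. The applications in [8, Section 4.1] use only the statement of the width–space relation, so Theorem 4.2 can be substituted there.

## References

[1] M. Alekhnovich, E. Ben-Sasson, A. A. Razborov, and A. Wigderson. Space complexity in propositional calculus. *SIAM J. Comput.* 31(4), 2002.

[2] A. Atserias and V. Dalmau. A combinatorial characterization of resolution width. *J. Comput. Syst. Sci.* 74(3), 2008.

[3] K. Braun. An exponential lower bound for the bit pigeonhole principle in resolution over parities. arXiv:2609.23015, 2026.

[4] J. L. Esteban, N. Galesi, and J. Messner. On the complexity of resolution with bounded conjunctions. *Theor. Comput. Sci.* 321(2–3), 2004.

[5] J. L. Esteban and J. Torán. Space bounds for resolution. *Inf. Comput.* 171(1), 2001.

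[6] Y. Filmus, M. Lauria, M. Mikša, J. Nordström, and M. Vinyals. From small space to small width in resolution. *ACM Trans. Comput. Log.* 16(4), 2015.

[7] M. Garlík and L. A. Kołodziejczyk. Some subsystems of constant-depth Frege with parity. *ACM Trans. Comput. Log.* 19(4), 2018.

[8] S. Gryaznov, S. Ovcharov, and A. Riazanov. Resolution over linear equations: combinatorial games for tree-like size and space. *ACM Trans. Comput. Theory*, 2024. doi:10.1145/3675415, arXiv:2404.08370.

[9] D. Itsykson and D. Sokolov. Resolution over linear equations modulo two. *Ann. Pure Appl. Log.* 171(1), 2020.

[10] S. Pang. A degree–size relation for resolution over polynomials. arXiv:2610.00837, 2026.

[11] F. Part and I. Tzameret. Resolution with counting: dag-like lower bounds and different moduli. *Comput. Complex.* 30, 2021. arXiv:1806.09383.

[12] P. Pudlák and R. Impagliazzo. A lower bound for DLL algorithms for $k$-SAT. In *Proc. SODA*, 2000.
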